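# Sharp thresholds for least-squares collocation of nonlinear higher-index DAEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a nonlinear differential-algebraic equation (DAE) of index $\mu$, Hanke and März proved that Gauss–Newton iterates for the exactly integrated least-squares functional reach accuracy $O(h^{N-\mu+1})$ if the polynomial degree satisfies $N\ge 2\mu-1$. We obtain this accuracy for all $N\ge\mu$, for the actual collocation functional, and in a neighbourhood that does not shrink with the mesh. For $N\ge2\mu-1$ we prove that their iteration converges to a unique minimizer. Both degree thresholds are sharp. We also show that $N+1$ collocation points per cell suffice for all problems of index $\mu$ if and only if $\mu\le3$.

## 1. Setting and results

### 1.1 The problem and the method

Let $D=[I\ 0]\in\mathbb R^{k\times m}$. Write $x=(y,z)$ with $y=Dx$, and put $w=(y',z)$, so that $y'=Dw$. We consider
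$$
(Fx)(t):=f(t,y(t),w(t))=0\quad\text{on }[a,b],\qquad g(y(a),y(b))=0,
$$
with $f\in\mathbb R^m$, $g\in\mathbb R^l$ and a solution $x_*$. We use the $H^1_D$ norm and uniform norms,
$$
\|x\|^2=\|y\|_2^2+\|w\|_2^2,\qquad |x|_j=\max_{i\le j}\,\sup|(y,w)^{(i)}|,
$$
and assume the following.

**(H1)** $f,g,x_*$ are smooth ($C^\infty$), and $\partial f/\partial y'$ has rank $k$.

**(H2)** There is a constant $(m-l)\times(m-l)$ matrix $J$, nilpotent of index $\mu\ge2$, with the following property. Let $x$ be smooth on a compact interval, with $(t,y,w)$ in a fixed open neighbourhood of the graph of $(y_*,w_*)$. Then smooth invertible substitutions $e=T_1(t)(u,v)$ and $p=T_2(t)r$ turn $F'(x)e=r$ into
$$
u'+\Omega(t)u=p_1,\qquad Jv'+v=p_2. \tag{1}
$$

**(H3)** The homogeneous boundary value problem linearized at $x_*$ has only the zero solution.

For smooth data these follow from the standing assumptions of [1], where $x_*$ lies in a regularity region of tractability index $\mu$. Indeed, all linearizations within such a region are regular with the same characteristic values [6, Theorem 3.33]. A regular linear DAE can be transformed to (1), with $J$ determined by these values [7].

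Meshes $\pi$ have maximal step $h$ and a uniformly bounded ratio of largest to smallest step. The space $X_\pi$ consists of those $x$ for which $y$ is continuous and $w$ is piecewise polynomial of degree $<N$. Fix $0<\tau_1<\dots<\tau_M<1$ with $M>N$, and let $R$ be cellwise interpolation of degree $<M$ at the corresponding nodes. The method minimizes over $X_\pi$ the functional
$$
\psi(x)=\|\mathcal F_\pi x\|^2,\qquad \mathcal F_\pi x=\bigl(RFx,\ g(y(a),y(b))\bigr)\in L^2\times\mathbb R^l .
$$
We allow $M=\infty$, meaning $R=I$, and write $\mathcal F$ for that operator.

Constants $C,c>0$ are independent of the mesh. All statements concern sufficiently small $h$.

### 1.2 Previous results

The method was introduced in [2].

For **linear** problems the error is $O(h^{N-\mu+1})$ if $M=\infty$ [3] or $M\ge N+\mu$ [4, 5]. For polynomial coefficients of degree $N_{AB}$, the condition $M\ge N+1+N_{AB}$ also suffices [4, 5]. Hanke and März conjecture that $M=N+1$ suffices in general, wherever the nodes lie [4, Section 2]. Sharpness of the order is left open in [5, Section 2].

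For **nonlinear** problems, the best result I know is that of Hanke and März [1]. Let $M=\infty$ and $N-\mu+1>s>\mu-\frac12$, which requires $N\ge2\mu-1$. Then Gauss–Newton iterates started within $O(h^s)$ of $x_*$ eventually have error $O(h^{N-\mu+1})$, and this can be continued through nested meshes. They leave open whether the degree condition is necessary, whether the iterates converge, and whether accumulation points are stationary. Finite $M$ is not covered.

### 1.3 New results

Put $d=\max(1,\mu-2)$ and $K=N+2\mu$.

**Theorem 1 (stability and convergence).** Let $N\ge\mu$ and $M\ge dN+1$. There is a mesh-independent $\delta>0$ such that every $x$ in $\mathcal B_\pi=\{x\in X_\pi:|x-x_*|_0\le\delta\}$ satisfies
$$
\|x-x_*\|\le Ch^{1-\mu}\bigl(\|\mathcal F_\pi x\|+h^N\bigr). \tag{2}
$$
Minimizers of $\psi$ on $\mathcal B_\pi$ exist. Each is an interior point and has error at most $Ch^{N-\mu+1}$. For linear problems $M\ge N+d$ suffices, and the minimizer is unique in $X_\pi$.

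For the next result, let $S_p$ be the $H^1_D$-orthogonal projection onto polynomials of degree $\le p$ on $[a,b]$.

**Theorem 2 (an iteration with a mesh-independent basin).** Let $N\ge\mu$ and $M\ge N+d$. Let $\rho>0$ be sufficiently small, independently of the mesh. Put
$$
\alpha=h^{N-\mu+1},\qquad \varepsilon_n=\max\bigl(\rho^{(4/3)^n},\alpha^{3/4}\bigr),\qquad p_n=\lceil\varepsilon_n^{-1/(8K+4)}\rceil .
$$
For every $x_0$ with $\|x_0-x_*\|\le\rho$, the iteration
$$
\bar x_n=S_{p_n}x_n,\qquad x_{n+1}=\operatorname*{argmin}_{x\in X_\pi}\|\mathcal F_\pi\bar x_n+\mathcal F_\pi'(\bar x_n)(x-\bar x_n)\|
$$
is well defined, and $\|x_n-x_*\|\le\rho^{(4/3)^n}+Ch^{N-\mu+1}$. Thus $O(\log\log(1/h))$ steps give accuracy $O(h^{N-\mu+1})$.

**Theorem 3 (the unmodified iteration converges).** Let $N\ge2\mu-1$ and $M\ge N+d$. There is $c_0>0$ such that $\psi$ has exactly one stationary point $\hat x$ in $\{x\in X_\pi:\|x-x_*\|\le c_0h^{\mu-1/2}\}$. It minimizes $\psi$ there, and $\|\hat x-x_*\|\le Ch^{N-\mu+1}$. Gauss–Newton iterates started in this ball converge to $\hat x$, with
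$$
\|x_{n+1}-\hat x\|\le C\bigl(h^{1/2-\mu}\|x_n-\hat x\|+h^{N-2\mu+3/2}\bigr)\|x_n-\hat x\|. \tag{3}
$$
If $M\ge dN+1$, then $\hat x$ is also the only minimizer in $\mathcal B_\pi$.

**Theorem 4 (sharpness).** Each of the following occurs for some problem of index $\mu$ satisfying (H1)–(H3) and some sequence of meshes with $h\to0$.

(a) For any $\mu\ge2$, $N\ge1$ and $M>N$: the problem is linear and the minimizer has error at least $ch^{\max(N-\mu+1,\,0)}$.

(b) For any $\mu\le N\le2\mu-2$ and $M>N$: $\psi$ has at least two minimizers in $\mathcal B_\pi$, for every fixed $\delta$.

(c) For any $\mu\ge4$, $N\ge1$ and $M=N+1$ nodes symmetric about $\frac12$, such as Gauss nodes: the problem is linear, $x_*=0$, and $\psi$ vanishes on a whole line in $X_\pi$.

So the conjecture of [4] holds for $\mu\le3$, even for nonlinear problems, and fails for every $\mu\ge4$. Theorem 1 covers the index-three experiments in [1] with $N=3,4,5$ and $M=N+1$.

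I do not claim that $dN+1$ is optimal for $\mu\ge4$, or that $N+d$ is optimal for $\mu\ge5$.

The main idea is to apply inverse inequalities to the nonlinear hidden constraints, which depend only on $(t,y)$. This avoids treating the nonlinearity as a perturbation amplified by $h^{1-\mu}$. The constraints are constructed by a quantitative form of classical differentiation and elimination [8, 9]. Smoothing within a Newton iteration, as in Theorem 2, is the idea of Nash and Moser [10]. Theorem 3 combines our stability estimate with the classical small-residual argument [11, Section 10.2].

## 2. Hidden constraints

For a variation $e$, denote its pair $(y,w)$ by $\xi=(\eta,\zeta)$. Since $\partial f/\partial y'$ is injective, comparing leading coefficients in (1) gives
$$
DT_1(t)(u,v)=0\iff u=0\text{ and }Jv=0. \tag{4}
$$
The second equation in (1) is equivalent to
$$
v=\sum_{\nu<\mu}(-J)^\nu p_2^{(\nu)}. \tag{5}
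$$

Hence the solutions of $F'(x_*)e=0$ form an $l$-dimensional space. Let the columns of $Z(t)$ be the pairs $\xi$ of a basis, and let $Y(t)$ consist of the first $k$ rows of $Z(t)$. By (4), $Y(t)$ is injective. Put
$$
U=(Y^TY)^{-1}Y^T,\qquad \Pi\xi=\xi-ZU\eta .
$$
If $l=0$, then $\Pi=I$. Let $G$ be the boundary operator linearized at $x_*$.

**Lemma 1.** For $e\in H^1_D$ we have $\|e\|\le C(\|\Pi\xi\|_2+|Ge|)$.

*Proof.* Put $\lambda=U\eta$. At each $t$, the derivative $\lambda'=U'\eta+UD\zeta$ is linear in $\xi$. It vanishes on the columns of $Z$, because $UY=I$. Therefore $|\lambda'|\le C|\Pi\xi|$.

Let $e_0$ be the homogeneous solution with pair $Z\lambda(a)$. The pair of $e-e_0$ is $\Pi\xi+Z(\lambda-\lambda(a))$, so $\|e-e_0\|\le C\|\Pi\xi\|_2$. By (H3), $\|e_0\|\le C|Ge_0|\le C(|Ge|+\|e-e_0\|)$. ∎

An *$i$-jet* is a tuple $(t,y,w_0,\dots,w_i)$, where $w_\nu$ stands for $w^{(\nu)}(t)$. Every jet is realized by a polynomial $x$. The chain rule expresses $(Fx)^{(\nu)}(t)$ as a smooth function $f_\nu$ of the $\nu$-jet. On $i$-jets define
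$$
\Gamma_i=(t,y,f_0,\dots,f_i),\qquad \hat\Gamma_i=(t,y,w_0,f_0,\dots,f_i).
$$
Put $\kappa_i=\operatorname{rank}J-\operatorname{rank}J^{i+2}$, so that $\kappa_{-1}=0$. *Corank* means the codimension of the image.

**Lemma 2.** Near the jets of $x_*$, the differential $d\Gamma_i$ has corank $\kappa_i$, and $d\hat\Gamma_i$ has corank $m+\kappa_{i-1}$.

*Proof.* Realize the jet by $x$ and write $r=F'(x)e$. The first corank is the codimension of the set of tuples $(r(t),\dots,r^{(i)}(t))$ attainable with $\eta(t)=0$. We may replace $r$ by $p=T_2r$.

For any $p$ we can solve (1) with $u(t)=0$. By (4) and (5), the remaining condition is $\sum_\nu(-1)^\nu J^{\nu+1}p_2^{(\nu)}(t)=0$. The derivatives of order $>i$ are free, so the attainable tuples are those with
$$
\sum_{\nu\le i}(-1)^\nu J^{\nu+1}p_2^{(\nu)}(t)\in\operatorname{im}J^{i+2}.
$$
The left side ranges over $\operatorname{im}J$, so the codimension is $\kappa_i$.

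For $\hat\Gamma_i$ we require $\xi(t)=0$. By (4), this says that $u,v,u',Jv'$ vanish at $t$. Equivalently, $u(t)=0$, $p(t)=0$ and $Jv'(t)=0$. The condition $p(t)=0$ contributes $m$. The last condition is the one above, applied to $(p'(t),\dots,p^{(i)}(t))$, and contributes $\kappa_{i-1}$. ∎

For a function $c(t,y)$, write $\dot c=\partial_tc+\partial_yc\,Dw$.

**Lemma 3.** There are $\epsilon_*>0$ and a finite cover of $[a,b]$ by relatively open intervals with the following property. On each interval there are smooth functions $\phi_i(t,y,q_0,\dots,q_i)$ for $0\le i\le\mu-2$ and, if $\mu\ge3$, a smooth matrix $P(t)$, all with bounded derivatives, for which the statements below hold.

Let $\bar x$ be smooth with $\epsilon:=|\bar x-x_*|_K\le\epsilon_*$. Put $\bar q=F\bar x$, $\xi=(\eta,\zeta)=(y,w)-(\bar y,\bar w)(t)$, and
$$
c_i(t,y)=\phi_{i-1}\bigl(t,y,\bar q(t),\dots,\bar q^{(i-1)}(t)\bigr),\qquad \sigma_i=|f-\bar q|+|\dot c_1|+\dots+|\dot c_i| .
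$$
Then $c_i$ and $\dot c_i$ vanish at $\xi=0$. For $|\xi|\le\epsilon_*$, with $C$ independent of $\bar x$,
$$
|c_i|\le C\sigma_{i-1}\qquad(1\le i<\mu), \tag{6}
$$
$$
|\Pi\xi|\le C\bigl(\sigma_{\mu-1}+(\epsilon+|\xi|)|\xi|\bigr), \tag{7}
$$
$$
|c_2-P\dot c_1|\le C\bigl(\sigma_0+(\epsilon+|\xi|)\sigma_1\bigr)\qquad(\mu\ge3). \tag{8}
$$
Moreover, for every smooth $e$ with pair $\xi$ and $r=F'(\bar x)e$,
$$
\xi=\bar ZU\eta+\sum_{i<\mu}B_ir^{(i)}. \tag{9}
$$
Here $\bar Z(t)$ and $B_i(t)$ are bounded in $C^N$ uniformly in $\bar x$, and $|\bar Z-Z|\le C\epsilon$.

*Proof.* By compactness it suffices to work near one $t_0\in[a,b]$. "Base point" means the jet of $x_*$ at $t_0$ or its image. All constructions are local near the base point.

*Construction of $\phi_i$.* By Lemma 2, $\Gamma_i$ has constant rank. By the constant rank theorem, every covector annihilating $\operatorname{im}d\Gamma_i$ at the base point is the differential of a function $\phi$ with $\phi\circ\Gamma_i=0$. These covectors form a space of dimension $\kappa_i$. Those with no $q_i$-component are exactly the annihilators for $\Gamma_{i-1}$ (only zero if $i=0$). We can therefore choose $\phi_i$ with $\kappa_i-\kappa_{i-1}$ components such that
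$$
\phi_i\circ\Gamma_i=0,\qquad \partial_{q_i}\phi_i\text{ is surjective}.
$$

Define
$$
\dot\phi_i=\partial_t\phi_i+\partial_y\phi_i\,Dw+\sum_{\nu\le i}\partial_{q_\nu}\phi_i\,q_{\nu+1},\qquad H_i=(q_0-f,\dot\phi_0,\dots,\dot\phi_{i-1}).
$$
Thus $H_i$ is a function of $(t,y,w,\mathbf q)$, where $\mathbf q=(q_0,\dots,q_i)$. Differentiating $\phi_\nu\circ\Gamma_\nu=0$ along curves gives $H_i\circ\hat\Gamma_i=0$.

The matrix $\partial_{\mathbf q}H_i$ is block triangular with surjective diagonal blocks, so it is surjective. Hence $W_i=H_i^{-1}(0)$ is a manifold of codimension $m+\kappa_{i-1}$. By Lemma 2, $\hat\Gamma_i$ is a submersion into $W_i$. Every point of $W_i$ near the base point therefore comes from a nearby jet. In particular, $\phi_i=0$ on $W_i$ for $i\le\mu-2$.

*Parametrizing $W_{\mu-1}$.* We claim that $(t,y,w,\mathbf q)\mapsto(t,U(t)y,\mathbf q)$ is an immersion on $W_{\mu-1}$. At an endpoint of $[a,b]$, extend $U$ smoothly.

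A tangent vector in the kernel at the base point comes from a variation $e$ with $U\eta(t_0)=0$, for which $F'(x_*)e$ and its first $\mu-1$ derivatives vanish at $t_0$. By (1) and (5), $v=Jv'=0$ and $u'+\Omega u=0$ at $t_0$. Subtracting the homogeneous solution with the same $u(t_0)$ and using (4) shows that $\xi(t_0)\in\operatorname{im}Z(t_0)$. Since $U\eta(t_0)=0$, we get $\xi(t_0)=0$. This proves the claim.

Hence there is a smooth $\Phi(t,\lambda,\mathbf q)$ with
$$
(y,w)=\Phi(t,Uy,\mathbf q)\quad\text{on }W_{\mu-1}. \tag{10}
$$
Insert $\bar x+se$ and differentiate at $s=0$. This gives (9), with $\bar Z=\partial_\lambda\Phi$ and $B_i=\partial_{q_i}\Phi$ evaluated along $\bar x$. Taking $\bar x=x_*$ and homogeneous solutions $e$ shows that $\partial_\lambda\Phi=Z$ along $x_*$. The stated bounds follow, since $K\ge N+\mu-1$.

*The inequalities.* Let $\bar{\mathbf q}=(\bar q,\dots,\bar q^{(i)})(t)$. Then
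$$
H_i(t,y,w,\bar{\mathbf q})=(\bar q-f,\dot c_1,\dots,\dot c_i).
$$
This expression and the functions $c_i$ vanish at $\xi=0$, by the identities above applied to the jet of $\bar x$. Since $\partial_{\mathbf q}H_i$ is surjective, the implicit function theorem gives $\mathbf q$ with
$$
(t,y,w,\mathbf q)\in W_i,\qquad|\mathbf q-\bar{\mathbf q}|\le C\sigma_i\le C|\xi| .
$$
Now $c_{i+1}=\phi_i(t,y,\bar{\mathbf q})-\phi_i(t,y,\mathbf q)$ proves (6).

For $i=\mu-1$, (10) gives $\xi=\Phi(t,Uy,\mathbf q)-\Phi(t,U\bar y,\bar{\mathbf q})$. Between these two points $\partial_\lambda\Phi=Z+O(\epsilon+|\xi|)$, which proves (7).

For (8), let $\Lambda_i(t)=\partial_{q_i}\phi_i$ along $x_*$. Differentiating $\phi_i\circ\Gamma_i=0$ with respect to $w_i$ gives $\Lambda_if_w=0$. The $\kappa_0$ independent rows of $\Lambda_0$ span the left kernel of $f_w$, so $\Lambda_1=P\Lambda_0$ with $P$ smooth.

Take $\mathbf q$ as above with $i=1$, and put $\Delta=\bar{\mathbf q}-\mathbf q$. Then $|\Delta_0|=\sigma_0$ and $|\Delta_1|\le C\sigma_1$. Both $\phi_1$ and $\dot\phi_0$ vanish at $\mathbf q$. By the mean value theorem, $c_2-\Lambda_1\Delta_1$ and $\dot c_1-\Lambda_0\Delta_1$ are both $O(\sigma_0+(\epsilon+|\xi|)\sigma_1)$. This proves (8). ∎

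Replacing $\xi$ by $s\xi$, dividing by $s$ and letting $s\downarrow0$ shows that **(6)–(8) also hold for the linear parts in $\xi$** of $f-\bar q$, $c_i$ and $\dot c_i$. The linear part of $\dot c_i$ is the total derivative of $\partial_yc_i(t,\bar y(t))\eta$.

## 3. Discrete stability

For smooth $x$, define $I_\pi x\in X_\pi$ by keeping $y(a)$ and replacing $w$ with cellwise Taylor polynomials of degree $N-1$. We use the standard bounds
$$
|I_\pi x-x|_0\le Ch^N|x|_N,\qquad |e|_0\le Ch^{-1/2}\|e\|\quad(e\in X_\pi). \tag{11}
$$

**Proposition 4.** Let $N\ge\mu$.

(i) If $M\ge dN+1$ and $\delta$ is small enough, then (2) holds on $\mathcal B_\pi$.

(ii) If $M\ge N+d$, then uniformly for smooth $\bar x$ with $\epsilon=|\bar x-x_*|_K$ small enough,
$$
\|e\|\le Ch^{1-\mu}\|\mathcal F_\pi'(\bar x)e\|\qquad(e\in X_\pi). \tag{12}
$$

*Proof.* We treat both cases together.

- In case (i), take $\bar x=x_*$, $e=x-x_*$, $r=Fx$ and $E=\|\mathcal F_\pi x\|$. Write $c_i(t)$ for $c_i(t,y(t))$.
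- In case (ii), normalize $|e|_0=\delta$, and take $r=F'(\bar x)e$ and $E=\|\mathcal F'_\pi(\bar x)e\|$. Write $c_i(t)$ for $\partial_yc_i(t,\bar y(t))\eta(t)$.

In both cases (6)–(8) hold with $\sigma_i=|r|+|c_1'|+\dots+|c_i'|$, and each $c_i$ is continuous across mesh points. Put $\theta=h+\delta+\epsilon\le1$. The constants below do not depend on $h$, $\delta$ or $\epsilon$.

**Step 1: nodes.** Let $n=dN+1$ in case (i) and $n=N+d$ in case (ii). If $M$ is finite, keep $n$ of the nodes in each cell. If $M=\infty$, divide each cell into $2n+1$ equal parts, and in each even-numbered part choose as node a point where $|r|$ is smallest. Either way, the nodes are at distance at least $ch$ from each other and from the mesh points.

Let $I$ range over the unions of two adjacent cells. Each lies in one interval of the cover in Lemma 3. Let $r_I$ be the maximum of $|r|$ over the nodes in $I$, and let $\delta_I=\sup_I|\xi|$. On each cell, $\xi$ is within $Ch^{N+1}$ of a polynomial of degree $\le N$. The choice of nodes and norm equivalence for polynomials give
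$$
h\sum_Ir_I^2\le CE^2,\qquad h\sum_I\delta_I^2\le C(\|e\|^2+h^{2N}). \tag{13}
$$

Fix $I$. Let $s_i$ be the maximum of $\sigma_i$ over its nodes, and put
$$
\Theta=r_I+h^N+h^{\mu-1}\theta\delta_I .
$$
Steps 2 and 3 prove that
$$
s_{\mu-1}\le Ch^{1-\mu}\Theta . \tag{14}
$$

**Step 2: derivatives of the constraints.** In case (i), apply Markov's inequality to $y'$ minus a Taylor polynomial of $y_*'$ of degree $N-1$. On each cell of $I$ this gives
$$
h^j|y^{(j)}|\le C(h^j+h\delta_I)\quad(1\le j\le N),\qquad y^{(j)}=0\quad(j>N).
$$
By the chain rule, $h^\nu c_i^{(\nu)}$ is a sum of terms with bounded coefficients. Each is a product of factors $h^j(t,y)^{(j)}$, with $1\le j\le N$, whose orders $j$ sum to $\nu$. If $p$ factors contribute $h\delta_I$, they use up total order at most $pN$. Hence
$$
h^\nu|c_i^{(\nu)}|\le C\sum_{p=0}^{\nu}(h\delta_I)^p\,h^{(\nu-pN)_+}\qquad(\nu=n,\ n+1).
$$
In case (ii), Leibniz's rule gives this bound with only the term $p=1$. It is uniform in $\bar x$ because $K\ge n+\mu-1$.

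For every $p\ge1$ that occurs, our choice of $n$ gives $p+(n-pN)_+\ge d+1$. Therefore
$$
h^n|c_i^{(n)}|\le C(h^N+h^{d+1}\delta_I),\qquad h^{n+1}|c_i^{(n+1)}|\le C(h^N+h^{d+1}\theta\delta_I). \tag{15}
$$
Interpolating $c_i$ at the $n$ nodes of each cell and using (6), we obtain
$$
h\sup_I|c_i'|\le C\bigl(s_{i-1}+h^N+h^{d+1}\delta_I\bigr). \tag{16}
$$
If $\mu=2$, then $h^{d+1}=h^2\le h\theta$. So (16) with $i=1$ proves (14).

**Step 3: the case $\mu\ge3$.** Now $d+1=\mu-1$. The two bounds in (15) are at most $C\Theta/\theta$ and $C\Theta$, respectively. Since $s_0=r_I$, (16) gives
$$
\theta h\sup_I|c_1'|+\theta hs_1\le C\Theta. \tag{17}
$$
Simply iterating (16) would lose a factor $1/\theta$. We recover it from continuity at the mesh point $\hat t$ inside $I$.

On each of the two cells, let $A$ be a Taylor polynomial of degree $n$ of $P(\hat t)c_1$, and let $B$ be one of degree $n-1$ of $c_2$. By (15) and $h\le\theta$,
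$$
|A-P(\hat t)c_1|+h|A'-P(\hat t)c_1'|+h|B-c_2|+h^2|B'-c_2'|\le C\Theta. \tag{18}
$$
At the nodes, (6) gives $|A|\le C\Theta$. Also, (8), (17), (18) and $|P(t)-P(\hat t)|\le Ch$ give
$$
h|B-A'|\le C\Theta \tag{19}
$$
at the nodes. Since $B-A'$ has degree $<n$, (19) holds throughout both cells. As $c_1$ and $c_2$ are continuous, the jumps of $A$ and $hA'$ at $\hat t$ are $O(\Theta)$.

Let $\omega_-$ and $\omega_+$ be the polynomials of degree $n$ vanishing at the nodes of the left and right cell, normalized by $\omega_\pm(\hat t)=1$. They are bounded by $C$ on their cells. Write $A=L_\pm+a_\pm\omega_\pm$, where $L_\pm$ is the interpolant of degree $<n$. Then $|L_\pm|+h|L_\pm'|\le C\Theta$, so the jump bounds read
$$
|a_+-a_-|\le C\Theta,\qquad h|a_+\omega_+'(\hat t)-a_-\omega_-'(\hat t)|\le C\Theta .
$$
The number $\omega_\pm'(\hat t)$ is the sum of $1/(\hat t-t)$ over the respective nodes $t$. Thus both $h\omega_-'(\hat t)$ and $-h\omega_+'(\hat t)$ lie in $[1,C]$. The opposite signs force $|a_\pm|\le C\Theta$.

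It follows that $|A|\le C\Theta$ on $I$. Markov's inequality and (19) give $h|B|+h^2|B'|\le C\Theta$. With (17) and (18), this yields $s_2\le Ch^{-2}\Theta$. For $i\ge3$, (16) gives $s_i\le Ch^{-1}(s_{i-1}+\Theta/h)$. Induction proves (14).

**Step 4: summation.** By (7) and (14), $|\Pi\xi|\le Ch^{1-\mu}\Theta$ at the nodes. On each cell, $\Pi\xi$ is within $C(h\delta_I+h^{N+1})$ of a polynomial of degree $\le N<n$. So the same bound holds on all of $I$. Summing with (13),
$$
\|\Pi\xi\|_2\le Ch^{1-\mu}(E+h^N)+C\theta\|e\|.
$$
Taylor's formula and $\sup|\eta|\le C\|e\|$ give $|Ge|\le E+C\theta\|e\|$. For small $\theta$, Lemma 1 now yields
$$
\|e\|\le Ch^{1-\mu}(E+h^N).
$$
This proves (i). In case (ii), (11) gives $\|e\|\ge c\delta h^{1/2}$, while $h^{N-\mu+1}\le h$. For fixed $\delta$ and small $h$, the last term is absorbed, which proves (12). ∎

**Proof of Theorem 1.** The set $\mathcal B_\pi$ is compact and contains $I_\pi x_*$, whose residual is $O(h^N)$. So minimizers exist, and (2) bounds their error by $Ch^{N-\mu+1}$. By (11) they satisfy $|x-x_*|_0\le Ch^{N-\mu+1/2}<\delta$.

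For a linear problem, apply (12) to $x-I_\pi x_*$. This gives (2) on all of $X_\pi$. By (12), $\psi$ is also strictly convex. ∎

## 4. The iterations

**Proof of Theorem 2.** We need two preliminary facts.

*Solvability.* Let $\epsilon=|\bar x-x_*|_K$ be small. We claim that for smooth $r$ and $\beta\in\mathbb R^l$, the problem $\mathcal F'(\bar x)e=(r,\beta)$ has a smooth solution with
$$
|e|_N\le C(\|r\|_{C^K}+|\beta|). \tag{20}
$$
For any smooth solution, (9) gives $|\Pi\xi|\le C(\epsilon|\xi|+\|r\|_{C^K})$. Also $|Ge|\le|\beta|+C\epsilon\|e\|$. Lemma 1 therefore bounds $\|e\|$, and hence $\sup|\eta|$, by the right side of (20). Now (9) and its first $N$ derivatives, together with $\eta'=D\zeta$, give (20).

By (H2), the smooth solutions of $F'(\bar x)e=r$ form an affine space of dimension $l$. By (20) with $r=0$, the boundary operator is injective on this space, so it maps the space onto $\mathbb R^l$. This proves the claim.

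*Smoothing.* The Markov and Nikolskii inequalities give $|V|_K\le Cp^{2K+1}\|V\|$ for polynomials $V$ of degree $\le p$. By Jackson's theorem there is a polynomial $V_n$ of degree $\le p_n$ with $|V_n-x_*|_K\le Cp_n^{-(8K+4)}\le C\varepsilon_n$. If $\|x_n-x_*\|\le\varepsilon_n$, it follows that
$$
|\bar x_n-x_*|_K\le Cp_n^{2K+1}\|x_n-V_n\|+C\varepsilon_n\le C\varepsilon_n^{3/4}. \tag{21}
$$

We now prove $\|x_n-x_*\|\le\varepsilon_n$ by induction. It holds for $n=0$. Assume it for $n$. For small $\rho$ and $h$, (21) allows us to use (12) and (20) at $\bar x_n$. In particular, $x_{n+1}$ is well defined.

Let $e$ solve
$$
\mathcal F'(\bar x_n)e=\mathcal Fx_*-\mathcal F\bar x_n-\mathcal F'(\bar x_n)(x_*-\bar x_n).
$$
The right side is a second-order Taylor remainder, so (20) and (21) give $|e|_N\le C\varepsilon_n^{3/2}$. Put $x^\sharp=x_*+e$. Then $|x^\sharp|_N\le C$ and
$$
\mathcal F_\pi\bar x_n+\mathcal F_\pi'(\bar x_n)(x-\bar x_n)=\mathcal F_\pi'(\bar x_n)(x-x^\sharp).
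$$
This has norm $O(h^N)$ at $x=I_\pi x^\sharp$, hence also at the minimizer $x_{n+1}$. By (12), $\|x_{n+1}-I_\pi x^\sharp\|\le C\alpha$. For small $\rho$ and $h$ we conclude that
$$
\|x_{n+1}-x_*\|\le C\varepsilon_n^{3/2}+C\alpha\le\tfrac12\varepsilon_n^{4/3}+C\alpha\le\varepsilon_{n+1}.
$$
This closes the induction. Since $\varepsilon_n^{4/3}=\max(\rho^{(4/3)^{n+1}},\alpha)$, it also proves the stated error bound. ∎

**Proof of Theorem 3.** Regard all derivatives as operators on $X_\pi$. For piecewise smooth $x,\tilde x$ uniformly close to $x_*$, norm equivalence on each cell gives
$$
\|\mathcal F_\pi'(x)-\mathcal F_\pi'(\tilde x)\|\le C|x-\tilde x|_0. \tag{22}
$$
By (12), $\|\mathcal F'_\pi(x_*)e\|\ge2\gamma\|e\|$ with $\gamma=ch^{\mu-1}$.

Let $\mathcal C=\{x\in X_\pi:\|x-x_*\|\le3c_0h^{\mu-1/2}\}$. By (11), its elements satisfy $|x-x_*|_0\le C(c_0h^{\mu-1}+h^{N-1/2})$. For small $c_0$ and $h$, (22) gives $\|\mathcal F'_\pi(x)-\mathcal F'_\pi(x_*)\|\le\gamma$ on the convex set $\mathcal C$. Hence
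$$
\|\mathcal F_\pi'(x)e\|\ge\gamma\|e\|,\qquad\|\mathcal F_\pi x-\mathcal F_\pi\tilde x\|\ge\gamma\|x-\tilde x\|\qquad(x,\tilde x\in\mathcal C).
$$

Let $\hat x$ minimize $\psi$ on $\mathcal C$, and put $\hat r=\mathcal F_\pi\hat x$ and $\hat A=\mathcal F_\pi'(\hat x)$. Comparison with $I_\pi x_*$ gives
$$
\|\hat r\|\le Ch^N,\qquad \|\hat x-x_*\|\le Ch^{N-\mu+1}\le c_0h^{\mu-1/2}.
$$
So $\hat x$ is interior, and $\hat A^*\hat r=0$.

For $x\in\mathcal C$ put $A=\mathcal F_\pi'(x)$. The Gauss–Newton step $x^+=x-A^+\mathcal F_\pi x$ satisfies
$$
x^+-\hat x=A^+\bigl(A(x-\hat x)-\mathcal F_\pi x+\hat r\bigr)-(A^*A)^{-1}(A-\hat A)^*\hat r .
$$
Here $\|A^+\|\le\gamma^{-1}$ and $\|(A^*A)^{-1}\|\le\gamma^{-2}$. By (11) and (22), $\mathcal F_\pi'$ has Lipschitz constant $Ch^{-1/2}$ on $\mathcal C$. This proves (3).

The ball of radius $2c_0h^{\mu-1/2}$ about $\hat x$ lies in $\mathcal C$ and contains the ball in the theorem. On it, the factor in (3) is at most $C(2c_0+h^{1/2})\le\frac12$. So the iterates converge to $\hat x$. Any stationary point in this ball is a fixed point of the iteration and therefore equals $\hat x$. This includes the minimizers of Theorem 1. ∎

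## 5. Proof of Theorem 4

We work on $[0,1]$ with $l=0$. A *chain of length $\nu$* is the system
$$
x_1=0,\qquad x_{i+1}-x_i'=0\quad(1\le i<\nu).
$$
It has the form (1) with one Jordan block of size $\nu$. Appending an uncoupled chain raises the index to any larger value without affecting the other components of a minimizer.

Let $Q$ be the $L^2$ projection onto piecewise polynomials of degree $<N$, and put $\ell=t^N-Qt^N$. On a cell of length $h_j$ we have $\int\ell^2=c_Nh_j^{2N+1}$ with $c_N>0$.

### (a) The order and the threshold $N\ge\mu$

By appending a chain, we may assume $\mu\le N+1$. Consider
$$
x_1+z-t^N=0,\qquad x_{i+1}-x_i'=0\quad(1\le i<\mu),\qquad z-t^N=0 .
$$
The index is $\mu$, and the solution is $x_i=0$, $z=t^N$. Residuals of elements of $X_\pi$ have degree $\le N$, so $\psi$ does not depend on $M$.

Use steps alternating between $h/2$ and $h$, with $2/(3h)$ an integer. Let $s$ be the $3h/2$-periodic $C^{N-1}$ spline of mean zero with $s^{(N)}=-2$ on short cells and $s^{(N)}=1$ on long cells. Then $|s|\le Ch^N$. Each period contributes $c_N(1-4^{-N})h^{2N+1}/N!$ to $(\ell,s)$. Hence $(\ell,s)\ge ch^{2N}$.

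Let $x$ be the minimizer. Varying $z$ gives $z-t^N=-\ell-\frac12Qx_1$. Varying $(x_i)$ in the direction $(s^{(i-1)})$ gives $(x_1+z-t^N,s)=0$. Therefore
$$
(x_1,v_0)=(\ell,s)\ge ch^{2N},\qquad v_0:=s-\tfrac12Qs .
$$
The function $v_0$ is periodic with mean zero. Its successive periodic primitives $v_i$ of mean zero satisfy $|v_i|\le Ch^{N+i}$.

All residuals of $x$ are $O(h^N)$ in $L^2$. Inverse inequalities then give $\|x_i\|_2\le Ch^{N-i+1}$ and $\sup|x_i|\le Ch^{N-i+1/2}$. Integration by parts yields
$$
(x_i,v_{i-1})=-(x_{i+1},v_i)+O(h^{2N+1/2})\qquad(1\le i<\mu).
$$
Thus $|(x_\mu,v_{\mu-1})|\ge ch^{2N}$, and so $\|x_\mu\|_2\ge ch^{N-\mu+1}$.

### (b) Non-uniqueness for $N\le2\mu-2$

Put $\nu=N-\mu+2$, so that $2\le\nu\le\mu$. Take chains $(x_i)$ and $(\tilde x_i)$ of lengths $\mu$ and $\nu$, together with
$$
z+x_\mu\tilde x_\nu-\lambda t^N=0,\qquad\lambda>0 .
$$
In any linearization, use the linearized left side of this equation as a new unknown. This verifies (H2), with Jordan blocks of sizes $\mu$, $\nu$ and $1$. In the solution, both chains vanish.

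Changing the sign of both chains preserves $\psi$ and $\mathcal B_\pi$. On a uniform mesh, every fixed point of this symmetry has $\psi\ge\lambda^2\|\ell\|_2^2=c_N\lambda^2h^{2N}$.

Let $s$ be the $2h$-periodic $C^{N-1}$ spline of mean zero with $s^{(N)}=\pm1$ on alternate cells. Set
$$
x_i=\beta s^{(i-1)},\qquad\tilde x_i=\beta s^{(i-1)},\qquad\beta^2=\lambda\,(N-\mu+1)!\,(\mu-1)! .
$$
On every cell, $x_\mu\tilde x_\nu$ has degree $N$ and leading coefficient $\lambda$. So $z=\lambda t^N-x_\mu\tilde x_\nu$ has degree $<N$.

This defines $x\in X_\pi$ with $|x-x_*|_0=O(h)$ and $\psi(x)=2\beta^2\|s\|_2^2\le C_N\lambda h^{2N}$, where $C_N$ does not depend on $\lambda$. Fix $\lambda>C_N/c_N$. Then no minimizer in $\mathcal B_\pi$ is fixed by the symmetry, so there are at least two.

### (c) Failure of $M=N+1$ from index four on

It suffices to treat $\mu=4$. Put $n=N+1$, $s_i=\tau_i-\frac12$ and $\omega(s)=\prod_{i=1}^n(s-s_i)$. By symmetry of the nodes, $\omega$ has parity $(-1)^n$, and
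$$
\kappa:=\frac{\omega'(1/2)}{2\,\omega(1/2)}=\sum_i\frac1{1-2s_i}=\sum_i\frac1{1-4s_i^2}>n .
$$
Let $\beta=2/(n-\kappa)$. Take the chain $(v_1,v_2,v_3,z)$ and rewrite it in the unknowns $(y_1,y_2,y_3,z)$, where
$$
y_1=v_1-\beta tv_2+\frac{\beta}{2n}t^2v_3,\qquad y_2=v_2-\frac tnv_3,\qquad y_3=v_3 .
$$
The substitution is invertible, so this is a regular linear DAE of index four with solution zero. It extends the time-dependent index-three test problem in [4, Section 2].

Define
$$
p_1=s\omega,\qquad p_2=s\omega'-\kappa\omega,\qquad p_3=p_2' .
$$
On the $j$-th cell of a uniform mesh write $t=m_j+hs$, where $m_j$ is the midpoint. Set
$$
v_i=(-1)^{Nj}h^{3-i}p_i(s),\qquad z=v_3' .
$$

*Continuity.* The polynomials $p_1$ and $p_3$ have parity $(-1)^N$, and $p_2(\pm\frac12)=0$. So the $v_i$, and hence the $y_i$, are continuous.

*Degrees.* The polynomial $p_2$ has degree $n$ and leading coefficient $n-\kappa$. Thus $p_3$ and $p_2-sp_3/n$ have degree $\le N$. In
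$$
p_0:=p_1-\beta sp_2+\frac\beta{2n}s^2p_3,
$$
the coefficient of $s^{n+1}$ is $1-\beta(n-\kappa)/2=0$, and that of $s^n$ vanishes by parity. Up to the sign $(-1)^{Nj}$,
$$
y_1=h^2p_0-\beta m_jh\Bigl(p_2-\frac snp_3\Bigr)+\frac\beta{2n}m_j^2p_3,\qquad y_2=h\Bigl(p_2-\frac snp_3\Bigr)-\frac{m_j}np_3 .
$$
So all $y_i$ have degree $\le N$, and $z$ has degree $<N$. We have constructed a nonzero element of $X_\pi$.

*Residuals.* The first two residuals are multiples of $p_1=s\omega$ and $p_2-p_1'=-(\kappa+1)\omega$. The last two vanish identically. All four vanish at the nodes, so $\psi=0$ on every multiple of this element. ∎
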